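\documentclass[aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand\appendix{\par\setcounter{section}{0}\setcounter{subsection}{0}\gdef\thesubsection{\Roman{subsection}}}
\begin{document}

\title{Taming Intermittency with Sparse Combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent\textbf{Abstract.} Cycle expansions lose their fast convergence when a map has a marginal fixed point. We restore it by keeping a sparse set of branches of the induced map and giving them positive rational weights that do not depend on the map. With $K$ branches and cycles of induced length up to $N$, the error of an average in dimension $d$ is proved to be $O(e^{-c\sqrt K}+e^{-cN^{1+1/d}})$. The second term is the rate known for uniformly expanding analytic maps, and the first is optimal among positive weightings. No series expansion at the marginal point is needed, and several marginal points and non-integrable densities are allowed. The same construction gives $T$ digits at a cost polynomial in $T$. For two-branch interval maps, $T$ digits follow from the stabilities and integrated observables of only $O(T^3\ln^2T)$ cycles.
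\end{abstract}
\maketitle

\section{Introduction}
The long-time behaviour of a chaotic system is summarized by averages over its natural measure. This measure is rarely known in closed form, and periodic orbit theory replaces it by sums over unstable cycles~\cite{book,aac}. For uniformly expanding analytic maps, the resulting cycle expansions converge faster than exponentially in the cycle length~\cite{ruelle,fried,pj}.

Intermittency~\cite{pm} spoils this convergence, because long laminar phases near a marginal orbit have weights that decay only as a power of their length. Stability ordering~\cite{dm} and resummation~\cite{dd} reduce the damage, and the branch cuts of the spectral functions are well understood~\cite{rugh,act}. Cao, Gao, Zheng and Lan~\cite{cao} passed to an induced map~\cite{ps}, whose graph is a comb with infinitely many teeth. They merged the late teeth into one linear branch and expanded the density near the marginal point. They reported errors of order $10^{-4}$ for two interval maps, without proving a rate. Several marginal points, non-integrable densities and higher dimensions were left open.

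The most accurate existing methods do not use cycles. Wormell~\cite{wormell} combined an Abel function, Euler--Maclaurin summation and Chebyshev discretization. Korepanov, Wei and Wormell~\cite{kww} have turned this into a validated algorithm for Liverani--Saussol--Vaienti maps, with cost polynomial in the number of digits. It rests on an all-orders expansion of the Abel function, available for interval maps of the local form $x\hat f(x^s)$ with $\hat f$ analytic. As they remark, even Thaler's maps~\cite{thaler} are not of this form. A related planar computation~\cite{vw} concerns M\"obius maps, whose iterates are explicit.

In this paper we dispense with local expansions. We keep a few teeth of the comb, unchanged, and let fixed weights account for all the others. The cycle expansion then converges at the hyperbolic rate in the induced length (Theorem~\ref{t:main}). To our knowledge this is the first cycle expansion for a general class of intermittent maps whose error is proved to decay faster than every power of the number of cycles. The number of teeth is optimal up to a constant factor (Theorem~\ref{t:low}). The polynomial cost of Ref.~\cite{kww} extends to maps with no prescribed local series, with several marginal points, and in higher dimension (Theorem~\ref{t:cost}). Finally, for two-branch interval maps, polynomially many cycles in the number of digits suffice (Theorem~\ref{t:few}). This is fewer than the standard bounds require even without intermittency.

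Several tools are borrowed. The weights come from Carath\'eodory elimination, as used for recombination in Ref.~\cite{ll}. Finite-difference bounds for near-identity maps appear in the work of Gelfreich and Vieiro~\cite{gv}, and extrapolation over many iterates is the idea of multirevolution integrators~\cite{petzold}. Collocation of transfer operators is studied in Ref.~\cite{bs}. Our lower bound adapts an argument of Newman~\cite{newman}. Theorem~\ref{t:few} is related to rigidity from periodic data~\cite{ss,ohare} and to the redundancy of cycles discussed in Ref.~\cite{beyond}. As in Ref.~\cite{dkl}, it reads geometry from cycles that linger near a hyperbolic orbit.

Section~\ref{s:pot} recalls periodic orbit theory, and Sect.~\ref{s:diff} describes the obstacle. The scheme and the results are given in Sect.~\ref{s:scheme}. The hypotheses are checked on examples in Sect.~\ref{s:ex}, and Sect.~\ref{s:sum} summarizes. The proofs are in the appendices.

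\section{Periodic Orbit Theory}\label{s:pot}
Let $f$ be a uniformly expanding analytic Markov map in dimension $d$, and let $a$ be an analytic observable. For a prime cycle $p$, write $n_p$ for its period, $M_p$ for its Jacobian matrix and $A_p$ for the sum of $a$ along it. For $d=1$ we write $\Lambda_p$ for $M_p$. The spectral determinant is
\begin{equation}\label{e:det0}
D(z,\beta)=\exp\Big(-\sum_p\sum_{j\ge1}\frac1j\,\frac{(z^{n_p}e^{\beta A_p})^j}{|\det(1-M_p^j)|}\Big),
\end{equation}
and the average is $\langle a\rangle=\partial_\beta D/\partial_zD$ at $(z,\beta)=(1,0)$.

The Taylor polynomial of order $N$ in $z$ involves only cycles with $n_p\le N$, and it gives $\langle a\rangle$ with error $O(e^{-cN^{1+1/d}})$~\cite{fried,pj}. In terms of the number $\mathcal N$ of cycles used, the error is
\begin{equation}\label{e:hyp}
O\big(\exp[-c(\ln\mathcal N)^{1+1/d}]\big).
\end{equation}
Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on the map, but not on any truncation parameter.

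\section{Difficulty Caused by Marginal Points}\label{s:diff}
Call $f:[0,1]\to[0,1]$ a \emph{basic map} if it has two full branches whose inverses $g$ (left) and $h$ (right) are as follows. The branch $h$ is real-analytic on $[0,1]$ with $0<|h'|<1$. The branch $g$ is real-analytic on $(0,1]$ with $0<g'<1$, and
\begin{equation}\label{e:rv}
g(y)=y\,(1-\omega(y)),\qquad \frac{y\,\omega'(y)}{\omega(y)}\to s>0\quad(y\to0).
\end{equation}
Here $\omega$ is holomorphic and zero-free on a small sector with vertex $0$ around the positive axis, and the limit is uniform in that sector.

A laminar phase of length $m$ has probability $m^{-1-1/s+o(1)}$, as we show in Sect.~\ref{s:int}. For $s<1$, the phases longer than $K$ therefore take up a fraction $K^{1-1/s+o(1)}$ of the time. For $s>1$ the natural measure cannot be normalized. Long phases cannot be dropped, and Eq.~(\ref{e:rv}) supplies no series with which to sum them.

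However, the motion near the marginal point is slow, so the contribution of a laminar phase is a very smooth function of its length. A few lengths can then represent all the others.

\section{Separation and Reweighting Scheme}\label{s:scheme}
\subsection{The comb}
Let the phase space $\mathcal M$ be a disjoint union of finitely many compact convex pieces $X_j\subset\mathbb R^d$ with nonempty interior. The map $f$ has finitely many inverse branches, each a continuous injection of a piece into a piece. Every piece can be reached from every other. Some branches are designated \emph{marginal}. Each of these maps a piece into itself, and there is at most one per piece. The other branches are \emph{regular}.

Let $h$ be a regular branch whose target piece has the marginal branch $g$. Its \emph{teeth} are
\begin{equation}
G_m=g^{m-1}\circ h,\qquad m\ge1 .
\end{equation}
If the target has no marginal branch, the only tooth is $G_1=h$. We assume that the images of the teeth tile $\mathcal M$ up to null sets. The induced map $\tilde f$ equals $f^m$ on the image of $G_m$. A \emph{word} $u$ is a composable sequence of $|u|$ teeth, and $G_u$ is their composition. We make three hypotheses.
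\begin{itemize}
\item[(H1)] Each regular branch is bounded and holomorphic on a complex neighbourhood $V$ of its piece. Each marginal branch is holomorphic on a bounded open set $U$ containing all the corresponding $G_m(V)$. Every tooth has nonzero Jacobian determinant on its piece.
\item[(H2)] For some $\theta<1$, $\|DG_u\|\le C\theta^{|u|}$ on the pieces, for all words $u$.
\item[(H3)] There are $\alpha>0$ and $\kappa\ge1$ such that $|\det DG_m(x)|\le\kappa m^{-1-\alpha}$ for $x\in V$ and $m\ge1$. Moreover, $G_m(x)$ is the centre of a ball $B_m(x)\subset U$ of some radius $r\ge m^{-\kappa}/\kappa$, on which $|g(y)-y|\le\kappa r/m$.
\end{itemize}
The last condition concerns the infinite families only. It says that the $m$th laminar step is of order $1/m$ relative to the local radius of analyticity. All holomorphic extensions are taken to be real at real points. We put $J_m=\pm\det DG_m$, with the sign that makes it positive on the piece.

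\subsection{The induced observable}
Fix $0<\gamma<\alpha$ and put $\sigma=\alpha-\gamma$. These exponents may be chosen separately for each marginal branch. A real observable $a$ is \emph{admissible} if $a\circ h$ and $a\circ g$ extend holomorphically to $V$ and $U$, and
\[
|a\circ h|\le\|a\|\ \text{ on }V,\qquad |a\circ g|\le\|a\|\,m^{\gamma-1}\ \text{ on }B_m(x),
\]
for a finite least constant $\|a\|$. Its sum over a tooth is
\begin{equation}
A_m(x)=\sum_{l=1}^m a(G_l(x)),\qquad |A_m|\le C\|a\|m^\gamma .
\end{equation}

The map $\tilde f$ has a unique invariant probability density $\tilde\rho$. Put $\mu(a)=\sum\int A_mJ_m\,\tilde\rho\circ G_m\,dx$, summed over all teeth. If $a$ and $b$ are admissible and $\mu(b)\ne0$, then
\begin{equation}\label{e:ratio}
\lim_{t\to\infty}\frac{\sum_{i<t}a(f^ix)}{\sum_{i<t}b(f^ix)}=\frac{\mu(a)}{\mu(b)}
\end{equation}
for almost every $x$ (App.~\ref{a:space}). This ratio is what we compute.

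If $\alpha>1$, we take $\gamma=1$ and $b=1$, and the ratio is $\langle a\rangle$. When the natural measure is infinite, such ratios take the place of averages. If $f$ is the return map of a semiflow, $b$ is the return time and $a$ is an observable integrated between returns, the ratio is the time average along the semiflow.

\subsection{A sparse comb}
Fix a level $n$. In each block $I_l=\{2^l,\dots,2^{l+1}-1\}$, $0\le l<n$, choose weights $w_m\ge0$, at most $n$ of them nonzero, such that
\begin{equation}\label{e:w}
\sum_{m\in I_l}w_mP(m)=\sum_{m\in I_l}P(m)\qquad\text{for all polynomials $P$ of degree}<n .
\end{equation}
Set $w_m=0$ for $m\ge2^n$. At most $n^2$ teeth of each family survive.

The weights are built recursively from $w_1=1$. The block $I_{l+1}$ consists of two translates of $I_l$, so two copies of the rule for $I_l$ satisfy Eq.~(\ref{e:w}) on it. While more than $n$ nodes remain, take the smallest ones $m_0,\dots,m_n$ and update
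\[
w_{m_i}\to w_{m_i}-tc_i,\qquad c_i=\prod_{j\ne i}(m_i-m_j)^{-1},\qquad t=\min_{c_i>0}w_{m_i}/c_i .
\]
The sum $\sum c_iP(m_i)$ is an $n$th divided difference, so it vanishes for $\deg P<n$. The update thus preserves Eq.~(\ref{e:w}) and nonnegativity, and it removes a node. The construction takes $O(n^4)$ rational operations. For $n=3$ it keeps the teeth $1,2,3,4,6,7$, with weights $1,1,1,\frac43,2,\frac23$.

Let $v_m=J_m(x)\varphi(G_m(x))$ or $v_m=A_m(x)J_m(x)\varphi(G_m(x))$, where $\varphi$ is analytic near the target piece. The central estimate, proved in App.~\ref{a:quad}, is
\begin{equation}\label{e:quad}
\Big|\sum_{m\ge1}v_m-\sum_{m\ge1}w_mv_m\Big|\le Ce^{-cn}.
\end{equation}

\subsection{The weighted spectral determinant}
A word that maps a piece into itself has one fixed point there, which is periodic for $f$. We count cycles by such closed words, up to rotation. Let $k_p$ be the number of teeth of the prime cycle $p$, and let $W_p$ be the product of their weights. In place of Eq.~(\ref{e:det0}) we use
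\begin{equation}\label{e:det}
\exp\Big(-\sum_p\sum_{j\ge1}\frac1j\,\frac{(W_p\,z^{k_p}e^{\beta A_p})^j}{|\det(1-M_p^j)|}\Big)=\sum_{k\ge0}d_k(\beta)z^k,
\qquad Q_{n,N}(a)=-\sum_{k\le N}d_k'(0).
\end{equation}
Only finitely many cycles enter $Q_{n,N}$, and all are cycles of the original map.

\begin{theorem}\label{t:main}
Assume (H1)--(H3), and fix an admissible $b$ with $\mu(b)\ne0$. For all large $n$ and $N$ and every admissible $a$,
\begin{equation}\label{e:main}
\left|\frac{Q_{n,N}(a)}{Q_{n,N}(b)}-\frac{\mu(a)}{\mu(b)}\right|\le C\|a\|\left(e^{-cn}+e^{-cN^{1+1/d}}\right).
\end{equation}
\end{theorem}

The proof is in App.~\ref{a:main}. The expansion uses $\mathcal N\le(Cn^2)^N$ cycles. With $n=\lceil N^{1+1/d}\rceil$ its error is
\[
O\big(\exp[-c(\ln\mathcal N/\ln\ln\mathcal N)^{1+1/d}]\big),
\]
which differs from the hyperbolic rate (\ref{e:hyp}) only by the double logarithm.

With $K=n^2$ teeth allowed, the first term of Eq.~(\ref{e:main}) is $e^{-c\sqrt K}$. No positively weighted mean of cycles can improve the exponent $\sqrt K$, even if the teeth and weights are adapted to the map (App.~\ref{a:low}).

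\begin{theorem}\label{t:low}
Let $f$ be a basic map with $s<1$, with $\gamma=1$ and the domains of Sect.~\ref{s:int}. For every set of $K\ge1$ teeth there is an observable with $\|a\|\le1$ such that every cycle built from these teeth satisfies
\begin{equation}\label{e:low}
A_p/n_p\le\langle a\rangle-c\,e^{-C\sqrt K}.
\end{equation}
Conversely, for the comb of level $n$, one convex combination of the numbers $A_p/n_p$, with coefficients independent of $a$, equals $\langle a\rangle+O(\|a\|e^{-cn})$.
\end{theorem}

\subsection{Two further economies}
The surviving teeth can be as long as $2^n$, but they need not be followed step by step. In App.~\ref{a:cost} we evaluate any of them to accuracy $e^{-n^2}$ from $O(n^3)$ values of $g$, $Dg$ and $a\circ g$. Each cycle in Eq.~(\ref{e:det}) can therefore be found cheaply by iterating its word.

One can also sum over all words at once. Count as one operation an arithmetic step or comparison, or an evaluation of a branch, its derivative or an observable. Finitely many constants depending on $f$, $a$ and $b$ are regarded as given.

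\begin{theorem}\label{t:cost}
Under (H1)--(H3), $\mu(a)/\mu(b)$ can be computed to within $e^{-T}$ in a number of operations polynomial in $T$.
\end{theorem}

This algorithm evaluates the map. For basic maps it can be run on cycle data alone (App.~\ref{a:few}).

\begin{theorem}\label{t:few}
Let $f$ be a basic map, with any $s>0$. Then $\mu(a)/\mu(b)$ can be computed to within $e^{-T}$ from the stabilities $\Lambda_p$ and the sums of $a$ and $b$ along $O(T^3\ln^2T)$ cycles. The cycles are chosen successively by their itineraries, and neither their positions nor any values of the map are needed.
\end{theorem}

With $\mathcal N$ cycles the error is thus $O(\exp[-c\,\mathcal N^{1/3}/\ln\mathcal N])$, far below Eq.~(\ref{e:hyp}).

\section{Several examples}\label{s:ex}
\subsection{Interval maps}\label{s:int}
We first show that every basic map satisfies (H1)--(H3), with the single piece $[0,1]$ and any $\alpha<1/s$. Hypothesis (H2) holds with $\theta=\max|h'|$. The teeth tile the interval because $g^m(1)\to0$.

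Let $\Sigma=\{0<|y|<r_1,\ |\arg y|<\phi_1\}$, with $r_1$ and $\phi_1$ small. Integrating Eq.~(\ref{e:rv}) along rays shows that $\omega\to0$. Integrating it along arcs shows that $\arg\omega(y)$ lies between $\frac s2\arg y$ and $2s\arg y$. Hence $|1-\omega|<1$ on $\Sigma$, and $\arg(1-\omega)$ is opposite in sign to $\arg y$ and no larger in modulus. Thus $g(\Sigma)\subset\Sigma$. Equation~(\ref{e:rv}) also gives
\[
\frac1{\omega(g(y))}=\frac1{\omega(y)}+s+o(1),\qquad g'(y)=1-(1+s+o(1))\,\omega(y).
\]
For small $r_1$, the real part of $1/\omega$ grows by at least $s/2$ per step, so all orbits in $\Sigma$ tend to $0$. Consequently, uniformly on compact subsets of $\Sigma$,
\begin{equation}\label{e:asym}
m\,\omega(g^my)\to1/s,\qquad |g^my|=m^{-1/s+o(1)},\qquad |(g^m)'(y)|=m^{-1-1/s+o(1)} .
\end{equation}

Let $U$ be the union of the sector with parameters $2r_1,2\phi_1$ and a thin neighbourhood of $[r_1/2,1]$. Both $U$ and $g(U)$ lie in the right half-plane. Some tooth $G_{m_0}$ maps $[0,1]$ into $\Sigma$. Choose $V$ so thin that $G_{m_0}(V)\Subset\Sigma$ and $G_m(V)\Subset U$ for $m\le m_0$. For $m\ge m_0$, take the radius in (H3) to be a small fixed multiple of $|G_m(x)|$. On that ball $|\omega|$ varies by a bounded factor, so Eq.~(\ref{e:asym}) gives (H3). For $m<m_0$ a small fixed radius suffices.

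By Eq.~(\ref{e:asym}), an observable that is analytic as above, and is $O(|y|^\nu)$ in the sector with $\nu>s-1$, is admissible for suitable $\gamma<\alpha$. So is $\ln|f'|$. For $s<1$ all observables analytic on $[0,1]$ are included.

Condition (\ref{e:rv}) can be checked on the forward branch. If $f_0(y)=y(1+v(y))$ with $yv'/v\to s$ on a sector, Rouch\'e's theorem gives an inverse on a smaller sector, and $\omega\circ f_0=v/(1+v)$. The following left branches therefore give basic maps:
\begin{itemize}
\item $x/(1-\sqrt{x/2})$ and $x/(1-\sqrt[3]{x/4})$, the two examples of Ref.~\cite{cao};
\item $x(1+2^sx^s)$ for every $s>0$, the family of Ref.~\cite{kww};
\item $[x^{1-s}+(1+x)^{1-s}-1]^{1/(1-s)}$ for $s\ne1$, Thaler's family;
\item $x+c_1x^{1+s}+c_2x^{1+s'}$ with arbitrary $s'>s$, and $x+c_1x^{1+s}\ln(e/x)$, with positive coefficients normalized by $f_0(1/2)=1$.
\end{itemize}
The same weights serve all of them.

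The argument applies piece by piece to an irreducible Markov interval map whose marginal branches behave like $g$ at an endpoint of their piece, and whose regular branches behave like $h$. Any finite number of marginal points, each with its own exponent, is thus allowed.

\subsection{A planar map}
Let $X$ be the triangle $x_1,x_2\ge0$, $t(x)=x_1+x_2\le1$, divided into four by its midpoints. Let $g_0$ be a concave marginal branch of a basic map with $g_0(1)=1/2$, for instance the inverse of $x(1+2^sx^s)$. The marginal branch
\[
g(x)=x\,g_0(t)/t
\]
maps $X$ onto the corner triangle at the origin. The regular branches are any affine maps of $X$ onto the other three triangles.

The regular branches contract the norm $\max(|v_1|,|v_2|,|v_1+v_2|)$ by $1/2$. We also have
\[
Dg\,v=g_0'\,v+\Big(\frac{g_0}t-g_0'\Big)\frac{x_2v_1-x_1v_2}{t}\,(1,-1).
\]
By concavity, $Dg$ has norm at most $g_0/t\le1$, which proves (H2).

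Take $U=\{y:t(y)\in U_0,\ |y|<3|t(y)|\}$, where $U_0$ is the domain found above for $g_0$. Since $g$ preserves $y/t(y)$, the interval estimates give (H1) and the balls of (H3). Finally,
\[
|\det Dg^m|=|(g_0^m)'(t)\,g_0^m(t)/t|=m^{-1-2/s+o(1)} .
\]
Theorems~\ref{t:main} and \ref{t:cost} apply with $d=2$ and any $\alpha<2/s$.

\section{Summary}\label{s:sum}
The contribution of a laminar phase depends so smoothly on its length that $n^2$ lengths, with weights fixed in advance, reproduce all of them to accuracy $e^{-cn}$. This restores the fast convergence of cycle expansions without any local solution of the marginal dynamics. It also gives an algorithm of polynomial cost and, for basic maps, one that needs only polynomially many cycles.

The results are asymptotic. We have not evaluated the constants or carried out numerical tests, and we claim no speed advantage over Ref.~\cite{kww} on the family treated there. The extrapolation in App.~\ref{a:cost} and the differences in App.~\ref{a:few} require extended precision. For $d>1$, (H3) is a real restriction on the marginal point. Systems with contracting directions or without a finite Markov partition remain to be treated.

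\section*{Appendices}
\appendix
\subsection{Justification of Eq.~(\ref{e:ratio})}\label{a:space}
We assume $\|a\|\le1$ throughout the appendices.

\emph{Domains.} For $x\in X_j$ and $v\in\mathbb C^d$, put $\|v\|_x=\sup_u\theta^{-|u|}|DG_u(x)v|$. The supremum runs over all words defined on $X_j$, including the empty one. By (H2), $|v|\le\|v\|_x\le C|v|$, and $\|DG(x)v\|_{G(x)}\le\theta\|v\|_x$ for every tooth $G$. Let $\Omega(r)$ be the disjoint union of the connected open sets $\{x+v:x\in X_j,\ \|v\|_x<r\}$.

The teeth are uniformly bounded on $V$, so $G(x+v)=G(x)+DG(x)v+O(|v|^2)$ uniformly. Fix $\theta<\theta'<\theta''<1$ and a small $r_0$, and set
\[
\Omega'=\Omega(\theta'r_0)\ \Subset\ \Omega''=\Omega(\theta''r_0)\ \Subset\ \Omega=\Omega(r_0).
\]
Then every tooth maps its component of $\Omega$ into $\Omega'$.

\emph{Operators.} Let $\mathcal H$ be the Hilbert space of square-integrable holomorphic functions on $\Omega$. Define
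\[
\mathcal L\varphi=\sum J_m\,\varphi\circ G_m,\qquad \mathcal L_a\varphi=\sum A_mJ_m\,\varphi\circ G_m ,
\]
summing over the teeth defined on each component. Let $\mathcal L_n$ and $\mathcal L_{n,a}$ be the same sums with the weights $w_m$ inserted.

Let $\|\mathcal A\|_*$ be the least constant with $\sup_\Omega|\mathcal A\varphi|\le\|\mathcal A\|_*\sup_{\Omega''}|\varphi|$. The weights in $I_l$ add up to $2^l$, so $\sum w_mm^{-1-\sigma}\le C$. All four operators therefore have $\|\cdot\|_*\le C$.

Restriction from $\mathcal H$ to the corresponding space on a relatively compact open subset has singular values $O(e^{-cj^{1/d}})$~\cite{bj}. Factoring through such a restriction bounds the singular values of $\mathcal A$:
\begin{equation}\label{e:sv}
s_j(\mathcal A)\le C\|\mathcal A\|_*\,e^{-cj^{1/d}} .
\end{equation}
In particular, $\|\cdot\|_*$ controls the trace norm.

\emph{Spectrum.} On $\mathcal M$, $\mathcal L$ is the Perron--Frobenius operator of $\tilde f$. It preserves $\ell(\varphi)=\int_{\mathcal M}\varphi$ and is compact, so $1$ is an eigenvalue. If $\mathcal L\varphi=z\varphi$ with $\varphi\ne0$, then $|z||\varphi|\le\mathcal L|\varphi|$ on $\mathcal M$. By the identity theorem $\ell(|\varphi|)>0$, so integration gives $|z|\le1$.

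If $z=1$, integration and continuity give $|\mathcal L^k\varphi|=\mathcal L^k|\varphi|$ on $\mathcal M$ for all $k$. Choose $x$ with $\varphi(x)\ne0$. Equality in the triangle inequality forces $\varphi(G_ux)/\varphi(x)\ge0$ for every word $u$. The points $G_ux$ are dense, because the images of long words tile $\mathcal M$, have small diameter, and every piece is reachable. Hence $\varphi/\varphi(x)\ge0$ on $\mathcal M$. A zero would likewise spread to a dense set, so this function is strictly positive.

Every nonzero fixed function thus has $\ell(\varphi)\ne0$. This excludes both a second eigenfunction and a Jordan block. The eigenvalue $1$ is therefore algebraically simple, with a positive eigenfunction $\tilde\rho$ normalized by $\ell(\tilde\rho)=1$. For $\mathcal P=(1+\mathcal L)/2$ the rest of the spectrum lies in a disc of radius less than $1$, so
\begin{equation}\label{e:gap}
\mathcal P^k=\tilde\rho\,\ell+O(e^{-ck}).
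\end{equation}

Since $\mathcal H$ is dense in $L^1(\mathcal M)$, $\tilde\rho$ is the only invariant density, and $\tilde f$ is ergodic. The sum of $|a|$ over a tooth is $O(m^\gamma)$, which is integrable. Birkhoff's theorem for $\tilde f$ gives Eq.~(\ref{e:ratio}) along complete teeth. It also shows that an incomplete last tooth is negligible.

\subsection{Justification of Eq.~(\ref{e:quad})}\label{a:quad}
Write $\Delta v_m=v_{m+1}-v_m$.

\begin{lemma}\label{l:diff}
Let $F$ and $\psi$ be holomorphic on the unit ball of a finite-dimensional complex normed space, with $\|F(\xi)-\xi\|\le\epsilon$ and $|\psi|\le1$. If $k\ge1$ and $\epsilon<1/(k+1)$, the sequence $v_l=\psi(F^l(0))$ satisfies $|\Delta^kv_0|\le(4k\epsilon)^k$.
\end{lemma}

\emph{Proof.} Put $\tau=1/(k+1)$, $\psi_0=\psi$ and $\psi_{i+1}=\psi_i\circ F-\psi_i$. Then $\psi_i$ is holomorphic on the ball of radius $1-i\tau$. Let $S_i$ be its supremum there. For $\|\xi\|<1-(i+1)\tau$, the function
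\[
t\mapsto\psi_i\big(\xi+t(F(\xi)-\xi)\big)-\psi_i(\xi)
\]
is holomorphic for $|t|<\tau/\epsilon$, is bounded by $2S_i$, and vanishes at $0$. The Schwarz lemma at $t=1$ gives $S_{i+1}\le(2\epsilon/\tau)S_i\le4k\epsilon S_i$. Finally, $\Delta^kv_0=\psi_k(0)$. \hfill$\square$

\emph{Differences along a laminar phase.} Fix $x\in\Omega$ and $m\ge1$, and let $|\varphi|\le1$ on $\Omega''$. Let $r$ be the radius of $B_m(x)$. Since $U$ is bounded, there is a fixed $\delta\le1/4$ such that the concentric ball of radius $\delta r$ lies in $\Omega''$. We follow the point, the Jacobian matrix and the observable together:
\begin{equation}\label{e:F}
F(y,M,A)=\big(g(y),\ Dg(y)M,\ A+a(g(y))\big).
\end{equation}
Use the norm $\max(|y|/(\delta r),\|M\|,|A|/m^\gamma)$, and consider the unit ball centred at $\xi_m=(G_m(x),1,0)$. Cauchy's estimate gives $\|Dg-1\|\le2\kappa/m$ there. Hence
\[
\|F(\xi)-\xi\|\le\kappa_1/m,\qquad\kappa_1=\kappa/\delta .
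\]

The function $\psi(y,M,A)=J_m(x)\det M\,(A_m(x)+A)\,\varphi(y)$ is bounded by $Cm^{-1-\sigma}$ on this ball, and $\psi(F^l\xi_m)=v_{m+l}$. For the sequence without $A_m$, omit the factor $A_m(x)+A$. Lemma~\ref{l:diff} gives
\begin{equation}\label{e:diff}
|\Delta^kv_m|\le C\,(4\kappa_1k/m)^k\,m^{-1-\sigma}
\end{equation}
if $\kappa_1(k+1)<m$. Otherwise $4\kappa_1k/m\ge2$, and Eq.~(\ref{e:diff}) follows from $|\Delta^kv_m|\le2^k\sup_{l\ge m}|v_l|$.

\emph{Approximation on a block.} Let $L=2^l$, and let $E_j(v)$ be the uniform distance on $I_l$ from $v$ to the polynomials of degree $<j$. Jackson's theorem~\cite{cheney} states that a real function with Lipschitz constant $E$ on an interval of length $L$ is within $\pi EL/(4j)$ of such a polynomial.

Choose $P$ of degree $<j$ with $|\Delta v-\Delta P|\le E_{j-1}(\Delta v)$ on $I_l$. Apply Jackson's theorem to the real and imaginary parts of the piecewise linear interpolant of $v-P$. This gives
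\[
E_j(v)\le(2L/j)\,E_{j-1}(\Delta v).
\]
Iterate $k=\lfloor n/(16e\kappa_1)\rfloor\le n/2$ times and use Eq.~(\ref{e:diff}):
\[
E_n(v)\le(4L/n)^k\max_{I_l}|\Delta^kv|\le C(16\kappa_1k/n)^kL^{-1-\sigma}\le Ce^{-k}L^{-1-\sigma}.
\]

The weights are nonnegative, add up to $L$, and satisfy Eq.~(\ref{e:w}). The error on the block is therefore at most $2LE_n(v)\le Ce^{-k}2^{-l\sigma}$, which is summable in $l$. The terms with $m\ge2^n$ contribute $O(2^{-n\sigma})$. This proves Eq.~(\ref{e:quad}) uniformly in $x$ and $\varphi$, that is,
\begin{equation}\label{e:op}
\|\mathcal L_n-\mathcal L\|_*+\|\mathcal L_{n,a}-\mathcal L_a\|_*\le Ce^{-cn}.
\end{equation}

Put $\mathcal P_n=(1+\mathcal L_n)/2$. The powers of $\mathcal P$ are bounded, so expanding $\mathcal P_n^k$ around $\mathcal P$ and using Eq.~(\ref{e:gap}) gives
\begin{equation}\label{e:Pn}
\|\mathcal P_n^k\|\le C\quad(k\le n),\qquad \mathcal P_n^n=\tilde\rho\,\ell+O(e^{-cn}).
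\end{equation}

\subsection{Justification of Eq.~(\ref{e:main})}\label{a:main}
We use the holomorphic trace formula~\cite{ruelle,bj}. Suppose $G$ maps a bounded connected open set holomorphically into a compact subset of itself, and $w$ is bounded and holomorphic. Then $G$ has a unique fixed point $\xi$, and $\varphi\mapsto w\,\varphi\circ G$ has trace $w(\xi)/\det(1-DG(\xi))$.

For a closed word $u$, the fixed point lies in the piece, and $\det(1-DG_u)>0$ there by (H2). With the Jacobian as weight, the trace is $1/|\det(1-DG_u^{-1})|$. Words that are not closed give off-diagonal blocks, which have trace zero. Thus Eq.~(\ref{e:det}) is the Fredholm determinant of the operator with weights $w_mJ_me^{\beta A_m}$. Only the first derivative at $\beta=0$ is needed, so we may replace this operator by $\mathcal L_n+\beta\mathcal L_{n,a}$.

\emph{Truncation in $N$.} For $|\beta|\le1$, the $k$th Taylor coefficient of the determinant is bounded by $\sum_{j_1<\dots<j_k}s_{j_1}\cdots s_{j_k}$~\cite{simon}. By Eq.~(\ref{e:sv}) and $j_i\ge i$, this is at most
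\[
C^k\exp\Big(-\frac c2\sum_{i\le k}i^{1/d}\Big)\Big(\sum_je^{-cj^{1/d}/2}\Big)^k\le C'e^{-c'k^{1+1/d}},
\]
uniformly in $n$. Cauchy's estimate in $\beta$ gives $|Q_{n,N}(a)-Q_{n,\infty}(a)|\le Ce^{-cN^{1+1/d}}$.

\emph{Truncation in $n$.} The determinant is Lipschitz on bounded sets in trace norm~\cite{simon}. Equation~(\ref{e:op}) and Cauchy's estimate give $|Q_{n,\infty}(a)-Q(a)|\le Ce^{-cn}$, where
\[
Q(a)=-\partial_\beta\det(1-\mathcal L-\beta\mathcal L_a)\big|_{\beta=0}
=\lim_{z\uparrow1}\det(1-z\mathcal L)\,\mathrm{tr}\big[(1-z\mathcal L)^{-1}\mathcal L_a\big].
\]

Since $1$ is a simple eigenvalue, $\det(1-z\mathcal L)\sim c_0(1-z)$ with $c_0\ne0$, and $(1-z\mathcal L)^{-1}=\tilde\rho\,\ell/(1-z)+O(1)$. Hence $Q(a)=c_0\,\ell(\mathcal L_a\tilde\rho)=c_0\,\mu(a)$. The same holds for $b$, and division proves Theorem~\ref{t:main}.

\subsection{Justification of Eq.~(\ref{e:low})}\label{a:low}
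The image of $G_m$ is $[y_m,y_{m-1}]$, where $y_m=g^m(1)$. By Eq.~(\ref{e:asym}), $y_{m-1}-y_m\le Cy_m/m$, and $y_m\ge cm^{-k}$ for a fixed integer $k$. Given a set $S$ of $K$ teeth and $0<t\le e^{-\sqrt K}$, put
\[
Z(y)=\prod_{m\in S}\frac{y-y_m}{y+y_m},\qquad \chi(y)=\frac12\,Z(y)^{2k}\Big(\frac t{y+t}\Big)^2 .
\]
Then $|\chi|\le1/2$ in the right half-plane. Define $a$ by $a\circ h=\chi\circ h$ and $a\circ g=\chi\circ g-\chi$. We have $\|a\|\le1$, and the sum over a tooth telescopes to $A_m=\chi\circ G_m$.

On the image of a tooth $m\in S$ we have $|Z|\le C/m$, so $Z^{2k}\le Cy^2$ and $\chi\le C_1t^2$. Every cycle built from $S$ therefore has $A_p/n_p\le C_1t^2$.

On the other hand, $\int_0^\infty\ln|(y-1)/(y+1)|\,dy/y=-\pi^2/2$, so $\int_0^\infty\ln|Z|\,dy/y=-K\pi^2/2$. The integrand is nonpositive, and Jensen's inequality gives
\[
\int_0^1\chi\,dy\ge\frac t8\,e^{-\sqrt K}\int_t^{te^{\sqrt K}}Z^{2k}\,\frac{dy}y\ge\frac t8\,e^{-C_2\sqrt K},\qquad C_2=1+k\pi^2 .
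\]
Since $\tilde\rho$ is bounded below, $\langle a\rangle=\int\chi\tilde\rho\,dy/\mu(1)\ge c_1te^{-C_2\sqrt K}$. The choice $t=\min(1,c_1/(2C_1))\,e^{-C_2\sqrt K}$ proves Eq.~(\ref{e:low}).

For the converse, Eqs.~(\ref{e:op}) and (\ref{e:Pn}) give $\mathrm{tr}(\mathcal L_{n,a}\mathcal P_n^n)=\mu(a)+O(e^{-cn})$. By the trace formula, summed over the rotations of each word, this trace is a finite sum $\sum_pc_pA_p$ with $c_p\ge0$ independent of $a$. Dividing by the same expression for $a=1$ gives the required convex combination.

\subsection{Method to reach polynomial cost (Theorem~\ref{t:cost})}\label{a:cost}
\emph{Leaping along a tooth.} Use the map (\ref{e:F}) and its norm at step $m$. Suppose that $m\ge16e\kappa_1k$, $j\le m/(16e\kappa_1)$ and $\|\xi-\xi_m\|<1/4$. The points $\zeta_l=F^l(\xi)$, $l\le j$, stay within $1/2$ of $\xi_m$. Lemma~\ref{l:diff}, applied to linear functionals on balls of radius $1/2$, gives $\|\Delta^k\zeta_l\|\le(8\kappa_1k/m)^k$. Newton's formula with remainder yields
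\[
\Big\|\zeta_j-\sum_{i<k}\binom ji\Delta^i\zeta_0\Big\|\le\binom jk\max_{l\le j}\|\Delta^k\zeta_l\|\le\Big(\frac{8e\kappa_1j}m\Big)^k\le2^{-k}.
\]
Thus $k$ iterates of $F$ advance the triple $(G_m,DG_m,A_m)$ from $m$ to $m+j$.

To reach any $m<2^n$, iterate directly up to $16e\kappa_1k$ and then make $O(n)$ leaps. By (H3), our norms are equivalent to the Euclidean one within factors $e^{Cn}$. Cauchy's estimate for $F^j$ on the ball of radius $1/8$ shows that each leap magnifies an earlier error by at most $e^{Cn}$. The total error is at most $e^{Cn^2}2^{-k}$.

Take $k$ to be a large multiple of $n^2$. The computed points then stay in these balls, and $G_m$, $J_m$ and $A_m$ are obtained to within $e^{-n^2}$. This takes $O(n^3)$ evaluations and polynomially many arithmetic steps.

\emph{Summing over words.} By Eqs.~(\ref{e:op}) and (\ref{e:Pn}),
\begin{equation}\label{e:power}
\mathcal P_n^n\,\mathcal L_{n,a}\,\mathcal P_n^n1=\ell(1)\,\mu(a)\,\tilde\rho+O(e^{-cn}),
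\end{equation}
and all intermediate functions are bounded in $\mathcal H$. Dividing by the same expression for $b$, at a point of $\mathcal M$, gives $\mu(a)/\mu(b)+O(e^{-cn})$.

Put $q=\lceil n\ln^2n\rceil$. Let $Y\supset\mathcal M$ be a real set contained in a fixed compact subset of $\Omega$. Let $\Pi$ interpolate values at finitely many nodes in $Y$. We require two properties:
\begin{itemize}
\item[(i)] In the supremum norm, $\|\Pi\|\le q^C$ and $\sup_Y|\varphi-\Pi\varphi|\le Ce^{-cq}\|\varphi\|_{\mathcal H}$.
\item[(ii)] At every node, $G_m$, $J_m$ and $A_m$ are known to within $e^{-n^2}$ for all surviving teeth, and the computed images lie in $Y$.
\end{itemize}
Apply each of the $2n+1$ factors in Eq.~(\ref{e:power}) at the nodes, using $\Pi$ to evaluate the previous function at the computed images. The exact intermediate functions are uniformly Lipschitz near $Y$. A nodal error $E$ therefore becomes at most $q^CE+Ce^{-cq}+e^{Cn-n^2}$ in one step. The final error is at most
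\[
q^{Cn}\big(e^{-cq}+e^{Cn-n^2}\big)=O(e^{-n}).
\]

To obtain (i), let $Y$ be a fixed finite union of small closed cubes in $\Omega\cap\mathbb R^d$ that covers a real neighbourhood of $\overline{\Omega'}\cap\mathbb R^d$. Use tensor Chebyshev interpolation of degree $<q$ in each cube. It has norm $O(\ln^dq)$ and converges geometrically for functions holomorphic near the cube. There are $O(q^d)$ nodes, and leaping supplies (ii). Taking $n$ to be a large multiple of $T$ proves Theorem~\ref{t:cost}.

\subsection{Method to use few cycles (Theorem~\ref{t:few})}\label{a:few}
We obtain (i) and (ii) from cycle data. Label the teeth by $m=1,2,\dots$, with $G_{mu}=G_m\circ G_u$.

\emph{Normalization.} Let $\lambda$ be the derivative of $G_1=h$ at its fixed point $x_*$. It is the inverse stability of the cycle $1$. The Koenigs coordinate $\lim_l\lambda^{-l}(h^l(x)-x_*)$ is holomorphic near $[0,1]$ and has positive derivative on $[0,1]$. It is therefore biholomorphic near the closure of a sufficiently thin $\Omega$. We work in this coordinate, scaled so that
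\[
G_1(x)=\lambda x,\qquad G_2(0)=1 .
\]
The operators change by a conjugation, so Eq.~(\ref{e:power}) remains valid.

Put $\phi(x)=\sum_{l\ge0}[A_1(\lambda^lx)-A_1(0)]$, and replace $A_m$ by $\hat A_m=A_m+\phi\circ G_m-\phi$. This adds the commutator $\mathcal L_n\phi-\phi\mathcal L_n$ to $\mathcal L_{n,a}$. Since $\ell((\mathcal L\phi-\phi\mathcal L)\tilde\rho)=0$, Eq.~(\ref{e:power}) is again unaffected. Treat $b$ in the same way.

\emph{Jacobians and observables.} Write $x_u=G_u(0)$, and consider words whose letters are below $2^n$. By Eq.~(\ref{e:asym}), Cauchy's estimate and (H2), both $\ln|G_u'|$ and the sum $A_u(x)$ of $a$ along $u$ have Lipschitz constants at most $e^{Cn}$.

Let $R=n^4$, and let $[u]$ denote the closed word $u1^R$. Its periodic point satisfies $\xi=G_u(\lambda^R\xi)$. Up to errors $O(e^{-cn^4})$,
\[
-\ln|\Lambda_{[u]}|\simeq R\ln|\lambda|+\ln|G_u'(0)|,\qquad A_{[u]}\simeq RA_1(0)+A_u(0)+\phi(x_u).
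\]
Comparing $u$ with $mu$ gives, to the same accuracy,
\begin{equation}\label{e:read}
J_m(x_u)\simeq|\Lambda_{[u]}/\Lambda_{[mu]}|,\qquad \hat A_m(x_u)\simeq A_{[mu]}-A_{[u]} .
\end{equation}

\emph{Positions.} The function $J_2$ is not constant. Otherwise $g$ would be affine on the image of $h$, hence everywhere by analyticity, and its marginal fixed point would make it the identity. Let $k\ge1$ be the order of vanishing of $J_2-J_2(0)$ at $0$.

With $R'=n^3$, put $\eta(u)=J_2(\lambda^{R'}x_u)-J_2(0)$. Since $\lambda^{R'}x_u=x_{1^{R'}u}$, Eq.~(\ref{e:read}) gives $\eta(u)$ from four cycles, with error $O(e^{-cn^4})$. We have $|\eta(2)|\ge e^{-Cn^3}$ and
\[
\eta(u)/\eta(2)=x_u^k+O(|\lambda|^{R'}).
\]
The word $u=12$ has $x_u=\lambda$, which determines $k$ for large $n$. The sign of $x_u$, and the order of the points $x_u$, follow from the itineraries and the sign of $\lambda$. Each $x_u$ is therefore obtained from $O(1)$ cycles, with error $O(e^{-cn^3})$.

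\emph{Nodes.} Consider all words of length $\lceil C\ln q\rceil$ with letters at most $m_*=\lceil q^C\rceil$. For large $C$ their points $x_u$ are $q^{-4}$-dense in the interval. To see this, follow the itinerary of a typical point. If no letter up to that length exceeds $m_*$, use (H2). Otherwise replace the first such letter by $m_*$ and the later ones by $1$. Both points then lie in a contracted image of $g^{m_*-1}(\mathcal M)$, whose length is $O(m_*^{-c})$.

Take the $q$ Chebyshev points of the interval between the extreme computed positions. For each of them, bisection in the ordered list of words finds an $x_u$ within $O(q^{-4})$, using $O(\ln^2q)$ positions. Use these computed positions as nodes, and let $Y$ be $\mathcal M$ enlarged by $q^{-4}$ at each end.

The nodes are within $O(q^{-4})$ of the Chebyshev points of $Y$. For a polynomial $P$ of degree $<q$, Markov's inequality $\sup_Y|P'|\le Cq^2\sup_Y|P|$ gives
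\[
\sup_Y|P|\le C\ln q\,\Big(\max_{\rm nodes}|P|+Cq^{-2}\sup_Y|P|\Big).
\]
Hence $\|\Pi\|=O(\ln q)$, and geometric polynomial approximation of analytic functions gives (i).

Equation~(\ref{e:read}) and the identity $G_m(x_u)=x_{mu}$ give (ii), because moving from $x_u$ to its computed position changes the data by $O(e^{Cn-cn^3})$. The total number of cycles is $O(q\ln^2q+qn^2)=O(n^3\ln^2n)$. Taking $n$ to be a large multiple of $T$ proves Theorem~\ref{t:few}.

\end{document}
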